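\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Limit sets of complex polynomials]{On limit sets of backward and forward trajectories for complex polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every complex polynomial of degree at least two the $\alpha$-limit sets of backward trajectories are exactly the $\omega$-limit sets, and that they form a compact family in the Hausdorff metric. A compact set belongs to this family if and only if it is transitive or is a Hausdorff limit of periodic orbits. Each non-transitive member is the $\alpha$-limit set of a backward trajectory starting at any prescribed non-exceptional point. Nothing is assumed about critical orbits, indifferent cycles or the topology of the Julia set.
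\end{abstract}

\maketitle

\section{introduction and main results}

Let $f$ be a continuous self-map of a compact metric space. The future of a point $x$ is described by its \emph{$\omega$-limit set} $\omega(x)$, which consists of the subsequential limits of $f^n(x)$. A possible past of $x$ is a \emph{backward branch}, that is, a sequence $\{x_j\}_{j\le0}$ with $x_0=x$ and $f(x_{j-1})=x_j$. Its subsequential limits form the \emph{$\alpha$-limit set} of the branch. In general these two kinds of limit sets are different. For the time-one map of a planar flow, a homoclinic loop which repels from the inside carries an $\alpha$-limit set that is not an $\omega$-limit set.

Much more can be said in one real dimension. Blokh, Bruckner, Humke and Sm\'ital \cite{BBHS} characterized the $\omega$-limit sets of an interval map and proved that they form a compact family in the Hausdorff metric. Mai and Shao \cite{MS} extended the compactness theorem to graphs. Balibrea, Dvorn\'ikov\'a, Lampart and Oprocha \cite{BDLO} showed that on the interval every $\alpha$-limit set is an $\omega$-limit set, but not conversely. Fory\'s-Krawiec, Hant\'akov\'a and Oprocha \cite{FHO} asked the same question for graph maps, and asked which limit sets can be reached from a given point. They answered both for mixing maps and for maps of zero entropy. These proofs rely on order: a long arc must cover one side of each of its points.

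In one complex dimension the results known to us rely on shadowing. For maps with shadowing, the two families have the same closure, namely the family of internally chain transitive sets \cite{GMM}; see also Bowen \cite{Bow}. Barwell and Raines \cite{BR} identified the $\omega$-limit sets with the internally chain transitive sets on quadratic Julia sets which are dendrites, and further quadratic Julia sets were treated in \cite{BMR}. This work uses symbolic models of locally connected Julia sets. No such model is available for a general polynomial, which may have Cremer points or be infinitely renormalizable. We study the complex form of the problems of \cite{BBHS,FHO}.

\begin{que}\label{que:main}
Let $f$ be a complex polynomial. Is every $\alpha$-limit set of a backward branch an $\omega$-limit set, and conversely? Is a Hausdorff limit of $\omega$-limit sets an $\omega$-limit set?
\end{que}

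All three answers are positive. Borrowing a term from smooth dynamics (see \cite{Cro}), call a nonempty compact set $A$ \emph{weakly transitive} if for all $a,b\in A$ and $\eps>0$ there is a piece of trajectory $z,f(z),\dots,f^n(z)$, $n\ge1$, which stays within $\eps$ of $A$, starts within $\eps$ of $a$ and ends within $\eps$ of $b$.

\begin{thm}\label{thm:main}
Let $f$ be a polynomial of degree at least two acting on the Riemann sphere $\Ch$. For a nonempty compact set $A\subset\Ch$ the following are equivalent:
\begin{enumerate}
\item $A$ is the $\alpha$-limit set of a backward branch,
\item $A$ is an $\omega$-limit set,
\item $A$ is weakly transitive,
\item $A$ is a transitive set or a Hausdorff limit of periodic orbits.
\end{enumerate}
These sets form a compact family in the Hausdorff metric. If such a set is not transitive, then the branch in (1) can be chosen to start at any non-exceptional point.
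\end{thm}

Recall that the exceptional points are those with finitely many iterated preimages, and that there are at most two of them. The implications from (3) are connecting and closing lemmas. Statements of this kind hold for $C^1$-generic diffeomorphisms, where they are proved by perturbation \cite{Cro}. Here the map is arbitrary and is not perturbed.

The proof applies to a rational map $f$ and a compact set $A$ as soon as the following non-separation condition holds:
\begin{itemize}
\item[(NS)] some point $w$ and all points of $f^{-1}(w)$ lie in a single component of $\Ch\setminus A$.
\end{itemize}

\begin{thm}\label{thm:rational}
Let $f$ be a rational map of degree at least two. Let $A$ be a nonempty compact set which meets the Fatou set or satisfies (NS). Then (1)--(4) are equivalent, and the last assertion of Theorem~\ref{thm:main} holds for $A$.
\end{thm}

This covers all compact sets if $f$ has a completely invariant Fatou component. For an arbitrary rational map it covers all invariant sets with nonempty connected complement, for instance the totally disconnected ones. We do not know whether (NS) can be dropped, and we do not treat the case of graph maps left open in \cite{FHO}.

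The central problem is to understand how a trajectory leaves a small neighborhood of a compact invariant set $B$. In Section~\ref{sec:branches} we estimate inverse branches in the hyperbolic metric of $\Ch\setminus B$. In Section~\ref{sec:neutral} we deduce a dichotomy valid for all rational maps: either a ball of definite radius can be pulled back along the trajectory, or some iterate is almost a rotation on a large ball around its last point. In Section~\ref{sec:curves} we show that in the second case the trajectory comes out of an almost invariant Jordan curve. Section~\ref{sec:exit} combines the two cases, and Section~\ref{sec:limit} contains the proofs of the main theorems.

Three earlier ideas are used. The area bound which opens the proof of Lemma~\ref{lem:sum} is the key to Ye's proof \cite{Ye} of the no wandering domains theorem; see also \cite{DPU,PRW}. The curves of Section~\ref{sec:curves} play the role of the quasi-invariant curves which P\'erez-Marco \cite{PM1,PM2} built around hedgehogs, although here no fixed point or circle map is given. Decreasing sequences of maximal pullback radii, as in Lemmas~\ref{lem:entry} and~\ref{lem:isolated}, appear in \cite{LPS}.

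\section{preliminaries}

From now on $f$ is a rational map of degree at least two and $J$ is its Julia set. We use the basic theory from \cite{Mil} freely. The symbols $\dist$ and $\diam$ refer to the spherical metric, and a \emph{disc} is an open round disc. A \emph{segment} is a finite sequence $w_0,\dots,w_m$ with $f(w_i)=w_{i+1}$. A set $A$ is \emph{invariant} if $f(A)\subset A$. A nonempty compact invariant set is \emph{transitive} if for any two nonempty relatively open subsets $V,W$ there is $n\geq1$ with $f^n(V)\cap W\ne\emptyset$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The weakly transitive sets form a closed family, which contains all $\alpha$-limit sets, $\omega$-limit sets and transitive sets. Each of them satisfies $f(A)=A$.
\item A transitive set is both an $\omega$-limit set and an $\alpha$-limit set.
\item A weakly transitive set which meets the Fatou set is transitive.
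\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the definitions and continuity. For (2), fix $m$ and a nonempty relatively open $V\subset A$. The points of $A$ which visit $V$ after time $m$ form a dense open set. So do the branches which visit $V$ before time $-m$, in the compact space of backward branches contained in $A$. Now apply Baire's theorem. For (3), let $a\in A\setminus J$. Equicontinuity at $a$ shows that every point of $A$, including $a$, is in the closure of $\{f^n(a):n\ge1\}$. Hence $a\in\omega(a)=A$.
\end{proof}

We need the following case of the Shrinking Lemma of Lyubich and Minsky.

\begin{lem}[\cite{LM}]\label{lem:shrink}
Let $D\Subset D'$ be discs, with $D'\cap J\neq\emptyset$, and let $K\geq1$. Consider the components of $f^{-n}(D)$ lying in components of $f^{-n}(D')$ on which $f^n$ has degree at most $K$. Their diameters tend to zero uniformly as $n\to\infty$.
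\end{lem}

\begin{lem}\label{lem:entry}
Given $a,\eps>0$ there are $r>0$ and $K$ with the following property. Let $w_0,\dots,w_m$ be a segment with $\dist(w_i,w_m)\ge a$ for $i<m$. Let $D$ be the disc of radius $r$ about $w_m$, and let $W\ni w_0$ be a component of $f^{-m}(D)$. Then $\diam f^i(W)\le\eps$ for $0\le i\le m$, and $f^m|_W$ has degree at most $K$.
\end{lem}
\begin{proof}
We may assume that $\eps<a/2$, and that $\eps$ is so small that the preimage components of a simply connected domain of diameter at most $\eps$ are small and simply connected. Let $W_i(r)\ni w_i$ be the component of the preimage under $f^{m-i}$ of the disc of radius $r$ about $w_m$. Put $r_m=\eps/2$, and let $r_i\le r_{i+1}$ be maximal with $\diam W_i(r_i)\le\eps$.

The sets $W_i(r_i)$ are pairwise disjoint. Indeed, if those with indices $i<k$ met, then applying $f^{m-k}$ would give $\dist(w_{i+m-k},w_m)\le3\eps/2$. Hence the sets $V_i=W_i(r_{i+1})$, $i<m$, are pairwise disjoint too. Each critical point lies in at most one of them, so the degree of $f^{m-i}|_{V_i}$ is bounded by a constant $K$ depending only on $\deg f$.

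For $r_i<r<r_{i+1}$ the boundary of $W_i(r)$ has length at least $\eps$ and covers a circle of radius $r$ at most $K$ times. The Cauchy--Schwarz inequality and integration in $r$ give $\eps^2\log(r_{i+1}/r_i)\le2\pi K\operatorname{area}(V_i)$. Summing over $i$ bounds $r_0$ from below.
\end{proof}

Until the end of Section~\ref{sec:curves} we fix a compact invariant set $B\subset J$ with at least three points, $B\ne\Ch$, and put
$$\Omega=\Ch\setminus B,\qquad \Omega_t=\{x\in\Omega:\dist(x,B)<t\}.$$
Then $f^{-1}(\Omega)\subset\Omega$. Give the unit disc $\DD$ and each component of $\Omega$ the hyperbolic metric of curvature $-1$. We write $\rho$ for hyperbolic distance (infinite between different components), $\mu$ for area, $\Delta$ for the Laplacian and $\|g'\|$ for the norm of a derivative. Open $\rho$-balls in $\Omega$ are denoted by $D(x,r)$, and $\DD(r)$ is the $\rho$-ball of radius $r$ about $0\in\DD$. For $x\in\Omega$ let $\pi_x$ be a universal covering map from $\DD$ onto the component of $x$, with $\pi_x(0)=x$. A \emph{lift of $f^p$ at $x$} is a holomorphic map $\Phi\colon\DD(R)\to\DD$ with $\pi_x\circ\Phi=f^p\circ\pi_x$. We use three standard facts.

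\begin{itemize}
\item[(P1)] For fixed $R$ we have $\diam D(x,R)\to0$ as $\dist(x,B)\to0$, by the theorems of Montel and Hurwitz. The size of an $\eta$-separated subset of $D(x,R)$ is bounded in terms of $R$ and $\eta$. Separation always refers to $\rho$.
\item[(P2)] Fix $R$. A holomorphic map $g\colon\DD(R')\to\DD$ is as close as we wish to a rotation on $\DD(R)$, provided that $R'$ is large, $g(0)$ is close to $0$ and $\|g'(0)\|$ is close to $1$. This follows from the Schwarz lemma by compactness.
\item[(P3)] Let $\ell(x)$ be the least length of an essential loop in $\Omega$ based at $x$. By the Margulis lemma \cite[Chapter D]{BP} there is an absolute constant $\ell_*\in(0,1)$ as follows. The deck transformations moving a given point by less than $10\ell_*$ lie in a cyclic group. The components of $\{\ell<\ell_*\}$, called \emph{thin parts}, are cusps or collars at mutual distances at least $1$.

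If $\tau$ generates the group of a thin part, then $u(\zeta)=\sinh\frac12\rho(\zeta,\tau\zeta)$ is a multiple of $1/\im\zeta$ in a half-plane model (cusp), or of the hyperbolic cosine of the distance to the axis (collar). Thus $\log u$ is $1$-Lipschitz and $\Delta u\le2u$. Moreover $\sinh\frac12\rho(\zeta,\tau^k\zeta)\ge|k|u(\zeta)$.
\end{itemize}

\section{Inverse branches near an invariant set}\label{sec:branches}

Let $C$ be the set of critical values of $f$ in $\Omega$. Let $e^\chi$ be the ratio of the hyperbolic metric of $\Omega\setminus C$ to that of $\Omega$, with $\chi=\infty$ on $C$. Off $C$ we have $\chi\geq0$ and $\Delta\chi=e^{2\chi}-1\ge2\chi$. By the Schwarz lemma $\chi$ is bounded at distance at least $1$ from $C$. Since $f$ is a covering over $\Omega\setminus C$ and $f^{-1}(\Omega)\subset\Omega$,
\begin{equation}\label{eq:pick}
\|f'(x)\|\ge e^{-\chi(f(x))}\qquad\text{if } f(x)\in\Omega\setminus C.
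\end{equation}

\begin{lem}\label{lem:sum}
Fix $R,\eta>0$. As $t\to0$, the sum $\sum_{x\in X}\sup_{D(x,R)}\chi$ tends to zero uniformly over all $\eta$-separated sets $X\subset\Omega_t$.
\end{lem}
\begin{proof}
Take increasing finite sets $B_n$ whose union is dense in $B$. By the Gauss--Bonnet formula the hyperbolic areas of $\Ch\setminus(B_n\cup C)$ and $\Ch\setminus B_n$ differ by $2\pi|C|$. Their metrics converge on $\Omega\setminus C$ to those of $\Omega\setminus C$ and $\Omega$. So Fatou's lemma gives $\int(e^{2\chi}-1)\,d\mu\le2\pi|C|$, and $\chi$ is integrable.

Call a family of points \emph{sparse} if the number of its members in a unit ball is uniformly bounded. We claim that $\chi$ is summable over any sparse family, once the finitely many members within distance $1$ of $C$ are discarded. For members with $\ell\ge\ell_*$ this follows from the sub-mean value inequality on embedded balls of radius $\ell_*/2$.

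Let $P$ be a thin part at distance at least $1$ from $C$, and put $M_P=\max_{\partial P}\chi$. The points where these maxima are attained form a sparse family with $\ell=\ell_*$, so $\sum_PM_P<\infty$. The function $\psi=\chi-M_Pu/\sinh(\ell_*/2)$ on $P$ is bounded, satisfies $\Delta\psi\ge2\psi$ and is non-positive on $\partial P$. Hence $\psi\le0$ by the maximum principle; for a cusp, the puncture is removable. Therefore
$$\chi(x)\le2M_Pe^{-\rho(x,\partial P)}\qquad(x\in P).$$
Each set $\{x\in P:n\le\rho(x,\partial P)\le n+1\}$ is covered by a bounded number of unit balls. So $P$ contributes $O(M_P)$ to the sum. Finitely many thin parts remain. Among them a collar contains finitely many members, and a cusp can be replaced with a smaller cusp far from $C$. This proves the claim.

Fix a maximal $1$-separated set $Y\subset\Omega$. For $y\in Y$ let $x_y$ maximize $\chi$ on $\overline{D(y,1)}$. The family $\{x_y\}$ is sparse. The sum in the lemma is at most a constant, depending on $R$ and $\eta$, times the sum of $\chi(x_y)$ over all $y$ with $\rho(y,\Omega_t)\le R+1$. By (P1) any given $y$ drops out of this sum as $t\to0$.
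\end{proof}

\begin{defn}
A segment $w_0,\dots,w_m$ in $\Omega$ \emph{pulls back at radius $r$} if there are holomorphic maps $g_i\colon\DD(r)\to\Omega$ with
$$g_m=\pi_{w_m},\qquad f\circ g_i=g_{i+1},\qquad g_i(0)=w_i .$$
These maps are unique, and we call them the \emph{branches} of the segment. The segment is \emph{$\eta$-simple} if $\rho(w_i,w_k)\ge\eta$ for $0<i<k<m$. It is \emph{$\eta$-isolated} if $\rho(w_i,w_m)\ge\eta$ for $0<i<m$.
\end{defn}

\begin{lem}\label{lem:simple}
Let $R,\eta,\kappa>0$. If $t$ is small, then every $\eta$-simple segment in $\Omega_t$ pulls back at radius $R$, and $\|g_i'\|\le e^\kappa\|g_k'\|$ on $\DD(R)$ for $i\le k$. In particular $\|g_i'\|\le e^\kappa$.
\end{lem}
\begin{proof}
Assume $e^\kappa<2$. For small $t$, Lemma~\ref{lem:sum} gives $\sum_{k=1}^m\sup_{D(w_k,2R)}\chi\le\kappa$. If $g_k$ is defined and $\|g_k'\|\le2$, then its image lies in $D(w_k,2R)$ and so avoids $C$. Hence $g_{k-1}$ is defined, and $\|g_{k-1}'\|\le e^{\chi\circ g_k}\|g_k'\|$ by \eqref{eq:pick}. Use downward induction on $k$.
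\end{proof}

An isolated segment may come close to itself many times, so Lemma~\ref{lem:sum} does not apply to it. We use a length--area argument instead.

\begin{lem}\label{lem:isolated}
Let $\rho(\Omega_t,C)\ge1$ and $0<\eta<\ell_*$. There is $r>0$ such that every $\eta$-isolated segment in $\Omega_t$ pulls back at radius $r$, with the sets $g_i(\DD(r))$, $1\le i\le m$, pairwise disjoint.
\end{lem}
\begin{proof}
Put $Y=C\cup\{w_m\}$ and $r_m=\eta/2$. If $g_{i+1}(\DD(r_{i+1}))$ avoids $C$, then $g_i$ is defined on $\DD(r_{i+1})$. For $1\le i<m$ let $r_i\le r_{i+1}$ be maximal such that $g_i(\DD(r_i))$ avoids all balls $D(y,\eta/2)$, $y\in Y$. The sets $g_i(\DD(r_i))$, $1\le i\le m$, are pairwise disjoint. Indeed, if those with indices $i<k$ met, then applying $f^{m-k}$ would show that the one with index $i+m-k$ meets $D(w_m,\eta/2)$. Consequently the sets $V_i=g_i(\DD(r_{i+1}))$, $1\le i<m$, are pairwise disjoint. It suffices to bound $\sum_i\log(r_{i+1}/r_i)$.

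Suppose $r_i<r_{i+1}$. Then $g_i$ sends a point of $\partial\DD(r_i)$ to within $\eta/2$ of some $y_i\in Y$, whereas $\rho(g_i(0),y_i)\ge\eta$. By the Schwarz lemma $r_{i+1}/r_i$ is bounded in terms of $\eta$.

Let $S_i$ be the set of $s\in(\eta/2,\eta)$ such that $V_i$ contains a whole component of the circle $\{x:\rho(x,y_i)=s\}$. Such a circle has at most two components, by (P3) and because a Dirichlet region of a cyclic group is bounded by two geodesics. As the $V_i$ are disjoint, the measures of the $S_i$ add up to at most $\eta|Y|$. So at most $4|Y|$ of them have measure at least $\eta/4$, and the corresponding indices make a bounded contribution.

Take any other index with $r_i<r_{i+1}$, and let $r_i<r<r_{i+1}$. The connected set $G_r=g_i(\DD(r))$ meets every circle about $y_i$ of radius $s\in(\eta/2,\eta)$. If $s\notin S_i$, then $\partial G_r$ meets this circle too. Hence $\partial G_r\cap D(y_i,\eta)$ has length at least $\eta/4$. Choose, in a Borel way, for each point of $V_i\cap D(y_i,\eta)$ one $g_i$-preimage closest to $0$, and call the set of these preimages $T$. The chosen preimage of a point of $\partial G_r$ lies on $\partial\DD(r)$. Thus
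$$\frac{\eta^2}{16}\le\Big(\int_{T\cap\partial\DD(r)}\|g_i'\|\Big)^2\le2\pi\sinh r\int_{T\cap\partial\DD(r)}\|g_i'\|^2 .$$
Since $g_i$ is injective on $T$, integration gives
$$\frac{\eta^2}{32\pi}\int_{r_i}^{r_{i+1}}\frac{dr}{\sinh r}\le\mu\big(V_i\cap D(y_i,\eta)\big).$$
The right-hand sides add up to at most $|Y|\,\mu(\DD(\eta))$.
\end{proof}

\begin{lem}\label{lem:alt}
Let $0<\eta<\ell_*$. There are $\eta'\in(0,\eta]$ and $\sigma_0>0$ such that, for small $t$, every $\eta$-isolated segment in $\Omega_t$ either is $\eta'$-simple, or pulls back at radius $\sigma_0$ with $\|g_0'\|\le1/4$ on $\DD(\sigma_0)$.
\end{lem}
\begin{proof}
Take $r$ from Lemma~\ref{lem:isolated} and put $d_i=\|g_i'(0)\|$. The branches lift to maps $\DD(r)\to\DD$ fixing $0$, and such maps form a compact family. So there is $\eta'$ such that $g_i(\DD(r))\supset D(w_i,\eta')$ whenever $d_i\ge1/20$. By disjointness, the points $w_i$ with $i\ge1$ and $d_i\ge1/20$ are $\eta'$-separated.

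If the segment is not $\eta'$-simple, let $k\ge1$ be the least index with $d_k<1/20$. Then $w_0,\dots,w_k$ is $\eta'$-simple, and Lemma~\ref{lem:simple} gives $d_0\le2d_k<1/10$. Compactness now provides $\sigma_0$.
\end{proof}

\section{Neutral points}\label{sec:neutral}

\begin{defn}
Let $0<\delta<1$. A point $x\in\Omega$ is \emph{$\delta$-neutral} if there is $p\ge1$ such that $\rho(x,f^p(x))\le\delta$ and, for all $0\le k\le p$, the map $f^k$ sends $D(x,1/\delta)$ into $\Omega$ with $e^{-\delta}\le\|(f^k)'\|\le e^\delta$ there.
\end{defn}

The triangle inequality shows that
\begin{equation}\label{eq:robust}
\text{if $x$ is $\delta/4$-neutral and $\rho(x,x')\le\delta/10$, then $x'$ is $\delta$-neutral.}
\end{equation}

\begin{lem}\label{lem:criterion}
For every $\delta$ there is $\kappa\in(0,1)$ with the following property. Let $\eta>0$ and let $t$ be small enough. If $w_0,\dots,w_p$, $p\geq1$, is an $\eta$-simple segment in $\Omega_t$ with $\rho(w_0,w_p)\le\delta$ and $\|g_0'(0)\|\ge e^{-\kappa}$, then $w_0$ is $\delta$-neutral.
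\end{lem}
\begin{proof}
By Lemma~\ref{lem:simple} the branches are defined on as large a ball as we wish, and $e^{-2\kappa}\le\|g_k'(0)\|\le e^\kappa$ for all $k$. If $\kappa$ is small, then by (P2) they lift to maps close to rotations on $\DD(3/\delta)$. Thus $g_0(\DD(2/\delta))\supset D(w_0,1/\delta)$, and the assertion follows from $f^k\circ g_0=g_k$.
\end{proof}

\begin{lem}\label{lem:inj}
There is an absolute constant $\delta_0>0$ such that $f$ is injective on the set of $\delta_0$-neutral points.
\end{lem}
\begin{proof}
Let $\delta=\delta_0$ be small and let $x$ be $\delta$-neutral with time $p$. Take a lift $\Phi$ of $f^p$ at $x$ with $\rho(0,\Phi(0))\le\delta$. It is injective on $\DD(2)$ by (P2). Suppose first that $\ell(x)<\ell_*$, and let $\tau$ be the generator from (P3), so that $\rho(0,\tau0)=\ell(x)$. On $\DD(1)$ we have $\Phi\circ\tau=\tau'\circ\Phi$ for a nontrivial deck transformation $\tau'$, which moves $\Phi(0)$ by at most $e^\delta\ell(x)$. By (P3), $\tau'=\tau^k$ and
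$$|k|e^{-\delta}\sinh(\ell(x)/2)\le\sinh(e^\delta\ell(x)/2).$$
Hence
\begin{equation}\label{eq:tau}
\Phi\circ\tau=\tau^{\pm1}\circ\Phi .
\end{equation}

Now let $x,x'$ be any $\delta$-neutral points, with times $p,p'$, such that $f(x)=f(x')$. Join $x$ to $f^p(x)$ by a path of length at most $\delta$. Its $f$-image is also the $f$-image of a path from $x'$ of length at most $e^{2\delta}\delta$. Applying $f^{p'}$ we get $\rho(f^{p'}(x'),f^{p+p'}(x))\le2\delta$. So the point $f^{p+p'}(x)=f^{p+p'}(x')$ is within $3\delta$ of $x'$, and by symmetry within $3\delta$ of $x$.

Thus $x'=\pi_x(\zeta)$ with $\rho(0,\zeta)\le6\delta$. As $f^p(x)=f^p(x')$, some deck transformation takes $\Phi(0)$ to $\Phi(\zeta)$. If it is trivial, then $\zeta=0$. Otherwise it moves $0$ by at most $9\delta<\ell_*$, so it is a power $\tau^n$. Then \eqref{eq:tau} gives $\Phi(\zeta)=\Phi(\tau^{\pm n}0)$, and $\zeta=\tau^{\pm n}0$. In both cases $x'=x$.
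\end{proof}

The following dichotomy places no restriction on the length or the recurrence of the segment.

\begin{thm}\label{thm:dichotomy}
For every $\delta\in(0,1)$ there are $\sigma,t>0$ such that each segment in $\Omega_t$ either pulls back at radius $\sigma$ or ends at a $\delta$-neutral point.
\end{thm}
\begin{proof}
We may assume $\delta\le\delta_0/4$. Take $\kappa$ from Lemma~\ref{lem:criterion} for $\delta/4$, and put $\lambda=e^{\kappa/10}$. Choose $s\in(0,\delta_0/20)$ such that every holomorphic $g\colon\DD(1)\to\DD$ with $\|g'(0)\|\le e^{-\kappa}$ satisfies $\|g'\|\le e^{-\kappa/2}$ on $\DD(s)$. Choose
$$0<\eta<\min\{\ell_*,\ \delta/10,\ (1-e^{-\kappa/2})s/2\}.$$
Take $\eta'$ and $\sigma_0\le s$ from Lemma~\ref{lem:alt}, and put $\sigma=\sigma_0/2$. Let $t$ be so small that Lemma~\ref{lem:alt} holds, that Lemma~\ref{lem:criterion} holds for $\eta'$, and that $\eta'$-simple segments pull back at radius $1$ with all $\|g_i'\|\le\lambda$.

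Let $z_0,\dots,z_n$ be a segment in $\Omega_t$. Write $[l,k]$ for $z_l,\dots,z_k$, and number its branches $g_l,\dots,g_k$. Let $\theta_k$ be the largest radius at which $[0,k]$ pulls back, so that $\theta_0=\infty$. Composing branches, we see that if $[l,k]$ pulls back at radius $r$ with $\|g_l'\|\le L$, then
\begin{equation}\label{eq:theta}
\theta_k\ge\min\{r,\theta_l/L\}.
\end{equation}

Suppose $\theta_n<\sigma$, and let $n_0<n$ be the last time with $\theta_{n_0}\ge\sigma_0$. Let $n_1\in(n_0,n]$ be the last time for which $[n_0,n_1]$ is $\eta$-isolated. The second alternative of Lemma~\ref{lem:alt} would give $\theta_{n_1}\ge\sigma_0$. So $[n_0,n_1]$ is $\eta'$-simple, and
$$\theta_k\ge\sigma_0/\lambda\qquad(n_0\le k\le n_1).$$
In particular $n_1<n$. One more step gives $\theta_{n_1+1}\ge\sigma_0/\lambda^2$.

We prove by induction that $z_k$ is $\delta$-neutral for $n_1<k\le n$. Since $[n_0,k]$ is not $\eta$-isolated, there is a last $l\in(n_0,k)$ with $\rho(z_l,z_k)<\eta$. By \eqref{eq:robust} it is enough to show that $z_l$ is $\delta/4$-neutral.

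\emph{Case 1: $l\le n_1$.} The segment $[l,k]$ is $\eta$-isolated, $\theta_l\ge\sigma_0/\lambda$ and $\theta_k<\sigma_0$. By \eqref{eq:theta} and Lemma~\ref{lem:alt} it is $\eta'$-simple. If $\|g_l'(0)\|<e^{-\kappa}$, then $\theta_k\ge\min\{s,e^{\kappa/2}\sigma_0/\lambda\}\ge\sigma_0$, which is false. So Lemma~\ref{lem:criterion} applies.

\emph{Case 2: $l>n_1$.} The points $z_l,\dots,z_{k-1}$ are $\delta$-neutral. Choose $l\le k_1<k_2\le k$ with $\rho(z_{k_1},z_{k_2})<\eta$ and $k_2$ minimal, and put $p=k_2-k_1$. Then $[l,k_2]$ is $\eta$-simple. Let $g_i$ be the branches of $[l,k_1]$, and take $\zeta\in\DD(\eta)$ with $g_{k_1}(\zeta)=z_{k_2}$. Each $g_i(\zeta)$ is within $2\eta$ of $z_i$, so it is $\delta_0$-neutral. Lemma~\ref{lem:inj} and downward induction give $g_i(\zeta)=z_{i+p}$ for $l\le i\le k_1$. In particular $\rho(z_l,z_{l+p})<2\eta$.

From now on let $g_l,\dots,g_{l+p}$ be the branches of the $\eta$-simple segment $[l,l+p]$. If $\|g_l'(0)\|\ge e^{-\kappa}$, then Lemma~\ref{lem:criterion} completes the step. Suppose not. Write $g_l=g_{l+p}\circ G$, where $G\colon\DD(1)\to\DD$ and $\rho(0,G(0))<2\eta$. Then $\|G'\|\le e^{-\kappa/2}$ on $\DD(s)$, and $G$ maps $\DD(s)$ into itself.

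The rule $g_{i-p}=g_i\circ G$ defines $g_i$ on $\DD(s)$ for all $i\le l+p$, still with $f\circ g_i=g_{i+1}$. For $i\le l$ we have $\|g_i'\|\le\lambda e^{-\kappa/2}$, and $g_i(0)$ lies within $\lambda s$ of one of $z_l,\dots,z_{l+p-1}$. So $g_i(0)$ is $\delta_0$-neutral. Lemma~\ref{lem:inj} now gives $g_i(0)=z_i$ for $n_1<i\le l$. Hence these maps are the branches of $[n_1+1,l+p]$, and \eqref{eq:theta} yields
$$\theta_{l+p}\ge\min\{s,\ e^{\kappa/2}\sigma_0/\lambda^3\}\ge\sigma_0 .$$
This contradicts the choice of $n_0$.
\end{proof}

Call $p\ge1$ a \emph{$\nu$-return time} of $x$ if $e^{-\nu}\le\|(f^k)'\|\le e^\nu$ on $D(x,10)$ for all $k\le p$, and some lift of $f^p$ at $x$ moves each point of $\DD(10)$ by at most $\nu$.

\begin{lem}\label{lem:return}
For every $\nu>0$ there is $\delta$, depending only on $\nu$, such that each $\delta$-neutral point has a $\nu$-return time.
\end{lem}
\begin{proof}
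By the pigeonhole principle there is $m_0$ such that, for every rotation, one of its first $m_0$ powers moves the points of $\DD(10)$ by at most $\nu/2$. If $x$ is $\delta$-neutral with time $p$ and $\delta$ is small, then by (P2) a lift of $f^p$ is very close to a rotation on $\DD(11)$. So one of the times $p,2p,\dots,m_0p$ works.
\end{proof}

\section{Almost invariant curves}\label{sec:curves}

In this section $B$ also satisfies (NS). After a M\"obius conjugation, $\infty$ and all poles of $f$ lie in one component $\Omega_\infty$ of $\Omega$. For a compact $K\subset\CC$ let $\hull K$ be the union of $K$ with its bounded complementary components. Any compact subset of $\Omega_\infty$ lies in a continuum in $\Omega_\infty$ containing $\infty$. Together with the open mapping theorem this gives:
\begin{itemize}
\item[(H1)] If $K$ lies in a small enough neighborhood of $B$, then $\hull K$ misses a prescribed compact subset of $\Omega_\infty$. In particular it contains no pole, and $f(\hull K)\subset\hull f(K)$.
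\end{itemize}
Thus $\hull B$ is invariant and its interior lies in the Fatou set. Therefore:
\begin{itemize}
\item[(H2)] $J\setminus B\subset\Omega_\infty$ and $B\subset\partial\Omega_\infty$. The poles of all iterates of $f$ lie in $\Omega_\infty$.
\end{itemize}

Fix a compact set $A\subset J$ and put
$$E=\{x\in A: f^n(x)\notin B\text{ for all }n\ge0\}.$$

\begin{defn}\label{def:exit}
An \emph{exit sequence from $b\in B$ along $A$} is a sequence of segments $z^j_0,\dots,z^j_{n_j}$ such that
$$z_0^j\to b,\qquad\max_k\dist(z^j_k,A)\to0,\qquad\inf_j\dist(z^j_{n_j},B)>0.$$
It is \emph{expanding} if for every $\eps>0$ there are a disc $D$ meeting $A\setminus B$ and, along a subsequence, times $k_j\le n_j$ with $z^j_{k_j}\in D$, such that the component $W_j\ni z_0^j$ of $f^{-k_j}(D)$ satisfies
$$\diam W_j\to0,\qquad\diam f^i(W_j)\le\eps\quad(0\le i\le k_j).$$
\end{defn}

\begin{prop}\label{prop:curve}
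Suppose that an exit sequence is not expanding, and let $\beta>0$. Then there are $q\ge1$, a compact set $N\subset\Omega_\infty\cap\CC$ and a Jordan curve $\gamma\subset\Int N$, with bounded side $Z$, such that:
\begin{itemize}
\item[(a)] $f^q|_\gamma$ is homotopic within $N$ to the inclusion of $\gamma$;
\item[(b)] for $0\le k\le q$, each point of $f^k(\gamma)$ is within spherical distance $\beta$ of $B$ and of $E$;
\item[(c)] along a subsequence, the $j$-th segment enters $Z$ at a first time $m_j$, it stays in $\Omega_\beta\setminus N$ up to and including that time, and $z^j_{m_j}$ converges to a point of $B$.
\end{itemize}
\end{prop}
\begin{proof}
We use absolute constants $\ell_0\gg r\gg s\gg\nu\gg\delta>0$, each small enough in terms of the previous ones. In particular $\delta$ satisfies Lemma~\ref{lem:return}. We may assume that (H1) applies to all sets within $\beta$ of $B$, and that their hulls lie in a fixed bounded set. Take $\sigma$ and $t$ from Theorem~\ref{thm:dichotomy}. Decrease $t$ so that $t<\beta/2$, Lemma~\ref{lem:isolated} applies, the balls $D(x,1)$ with $x\in\Omega_{2t}$ have diameter less than $\beta/2$, and all the segments leave $\Omega_t$. Replace each segment with its maximal initial part in $\Omega_t$. Since $f$ is Lipschitz and $B$ is invariant, the last points still stay away from $B$.

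\emph{Step 1: the segments are neutral and recurrent.} Let $K\subset\Omega$ be compact and $r'>0$. We claim that, for large $j$, no initial part $z_0^j,\dots,z_k^j$ with $z^j_k\in K$ pulls back at radius $r'$.

Otherwise, along a subsequence, such points $z^j_{k_j}$ converge to a point of $A\setminus B$, and $k_j\to\infty$. On a fixed small disc about this point, all inverse branches of the iterates of $f$ along these initial parts are defined. They omit $B$, so they are equicontinuous. On a smaller disc their images have diameter at most $\eps$, and Lemma~\ref{lem:shrink} shows that the sequence is expanding. This proves the claim.

By Theorem~\ref{thm:dichotomy}, for large $j$ all points $z^j_k\in K$ are $\delta$-neutral. If such points converge to $x\in\Omega$, then $x\in J$, so their times $p$ are bounded by Montel's theorem. Hence $x$ is $\delta$-neutral as well. Lemma~\ref{lem:isolated}, applied repeatedly, gives:
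\begin{itemize}
\item[(G)] Let $K\subset\Omega$ be compact, $\eta>0$ and $M\ge1$. For large $j$, every $z^j_k\in K$ satisfies $\rho(z^j_k,z^j_l)<\eta$ for some $l\le k-M$.
\end{itemize}

\emph{Step 2: a chain leading into the past.} Passing to a diagonal subsequence, we define points $x_0,x_1,\ldots\in A\cap\Omega$. Let $x_0$ be the limit of the last points of the segments. Given $x_i$, let $T_i(j)$ be the first time at which the $j$-th segment visits $D(x_i,1)$, and let $x_{i+1}=\lim_jz^j_{T_i(j)}$.

By (G) we have $\rho(x_i,x_{i+1})=1$ and $T_i(j)-T_{i+1}(j)\to\infty$. Again by (G), $x_{i+1}=\lim_j z^j_{k_j}$ for some times with $T_i(j)-k_j\to\infty$. So every iterate of $x_{i+1}$ is a limit of points visited before time $T_i(j)$. The image of a neutral point lies in $\Omega$, so by induction all these iterates are neutral. We obtain:
\begin{itemize}
\item[(R)] For $h<i$ the trajectory of $x_i$ avoids $D(x_h,1)$. It consists of $\delta$-neutral points of $E\cap\overline{\Omega_t}$.
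\end{itemize}
In particular the $x_i$ are $1$-separated, and $\dist(x_i,B)\to0$. Let $\alpha_i$ be a path from $x_0$ to $x_i$ made of geodesics of length $1$ between consecutive points of the chain.

Say that a compact set $N$ is \emph{swept into} $D(x_h,1)$ if the trajectory of each of its points meets that ball. Then $N\subset\Omega$. By compactness the times needed are bounded by some $M$, so the $j$-th segment avoids $N$ before time $T_h(j)-M$. Thus for each $i>h$ the segments come arbitrarily close to $x_i$ before they meet $N$.

It is therefore enough to find $h<i$ and $q,N,\gamma$ satisfying (a) and (b), with $N$ swept into $D(x_h,1)$ and $x_i\in Z$. Indeed, the times $m_j$ then exist. Since $\gamma\subset\Int N$, the point $z^j_{m_j}$ is at a definite spherical distance from all earlier points of its segment. By (G) it can accumulate only on $B$, and (c) follows. In each case below, every component of $N$ lies in a component of $\Omega$ meeting $J$, so $N\subset\Omega_\infty$ by (H2).

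\emph{Step 3: the case where $\ell(x_i)<\ell_0$ for infinitely many $i$.} For such $i$ the ball $D(x_i,3)$ lies in a thin part. The closed horocycles or equidistant curves which meet this ball have length less than $1/100$. Let $\gamma$ be the one through $x_i$, and let $N=\overline{D(x_i,1/2)}$.

The points $x_{i-1}$ and $x_{i+1}$ are at distance $1$ from $x_i$ and at least $1$ from each other. So they lie on opposite sides of $\gamma$. By (R) the path $\alpha_{i-1}$ avoids $D(x_i,1/2)$. Hence $\gamma$ separates $x_0$ from $x_{i+1}$. For large $i$ we have $x_0\notin Z$ by (P1), (H1) and (H2), so $x_{i+1}\in Z$.

Let $q$ be a $\nu$-return time of $x_i$. The corresponding lift satisfies \eqref{eq:tau}, and the sign is positive because the lift is $C^1$-close to the identity. The geodesic homotopy from the identity to this lift therefore descends to $\gamma$, which gives (a). Also $f^k(\gamma)\subset D(f^k(x_i),1)$ for $k\le q$, which gives (b).

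\smallskip
From now on $\ell(x_i)\ge\ell_0$ for all large $i$. Then $\ell>10r$ on $D(x_i,5)$. Let $q_i$ be the least $q\ge1$ such that $\rho(x,f^q(x))\le s$ for all $x\in D(x_i,2)$. It is at most any $\nu$-return time of $x_i$.

\emph{Step 4: the case where $q_i=q$ for infinitely many $i$.} Along a subsequence of these indices, $x_i$ converges to a fixed point $\xi\in B$ of $f^q$. Let $\lambda$ be its multiplier. The map $\pi_{x_i}$ is univalent on $\DD(r)$, and $s\ll r$. By Koebe's theorem $D(x_i,1)$ contains the Euclidean disc $Q_i$ about $x_i$ of radius $|f^q(x_i)-x_i|$.

Suppose that $\xi$ is repelling or parabolic. In the first case project to the quotient torus of $\xi$. In the second case pass to an iterate tangent to the identity and project to the repelling cylinders. The points $x_i\in J$ then stay in a compact set, since the ends of the cylinders belong to the Fatou set. In both cases $Q_i$ contains a disc of fixed radius about $x_i$ in the flat metric, given by the logarithm of the linearizing coordinate or by the Fatou coordinate. Choose $i<i'$ with close projections and with $x_{i'}$ much closer to $\xi$ than $x_i$. Then the trajectory of $x_{i'}$ meets $Q_i$, contrary to (R).

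As $\xi\in J$, it follows that $|\lambda|=1$ and $\lambda$ is not a root of unity. Put $R_i=|x_i-\xi|$, so that the radius of $Q_i$ is asymptotic to $|\lambda-1|R_i$. Let
$$\gamma=\{z:|z-\xi|=R_i\},\qquad N=\big\{z:\big||z-\xi|-R_i\big|\le|\lambda-1|R_i/4\big\}.$$
A bounded number of rotations by $\lambda$ brings any point of $N$ within $|\lambda-1|R_i/2$ of $x_i$. So for large $i$ the set $N$ is swept into $D(x_i,1)$. The straight homotopy gives (a), continuity gives (b), and $x_{i'}\in Z$ for some $i'>i$.

\emph{Step 5: the case where $q_i\to\infty$.} Take a large $i$ with $q_i<q_{i+1}$, and put $q=q_i$. Since $s\ll r$, the map $f^q$ has a lift $\Phi$ at $x_i$, defined on $\DD(10)$, which moves all points of $\DD(2)$ by at most $s$. Since $q<q_{i+1}$, it moves some point of $\DD(3)$ by more than $s$. Moreover $e^{-\nu}\le\|\Phi'\|\le e^\nu$. By compactness, $\Phi$ differs on $\DD(9)$ from a M\"obius isometry by an amount which is as small as we wish compared with $s$.

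The displacement of a M\"obius isometry on $\DD(3)$ is at most an absolute constant times its larger displacement at two points of $\DD(2)$ at distance $1$. Hence there is an absolute constant $c>0$ such that $\rho(y,f^q(y))\ge cs$ for some $y\in\{x_i,x_{i+1}\}$. Write $y=x_{h+1}$, and let $p$ be a $\nu$-return time of $y$. Then $p\ge q$, and $p\neq q$ because $\nu\ll s$.

Use $\zeta=2\pi_y^{-1}$ as a coordinate on $D(y,2r)$. Rotate it so that the last geodesic of $\alpha_{h+1}$ reaches $0$ along the negative imaginary axis. Then $f^q(\zeta)=\zeta+v(\zeta)$, where $v$ extends holomorphically to $\{|\zeta|\le1/2\}$ with $|v|\le s$, and $|v(0)|\ge cs/2$. By Cauchy's estimate and the smallness of $r$,
\begin{equation}\label{eq:v}
|v-v(0)|\le|v(0)|/100\qquad\text{on }D(y,r).
\end{equation}
So there is a point $y^-$, within $|v(0)|/100$ of $-v(0)$, with $f^q(y^-)=y$. The point $f^{p-q}(y)=f^p(y^-)$ is within $\nu$ of $y^-$. By (R) neither $f^q(y)$ nor $f^{p-q}(y)$ lies in $D(x_h,1)$. This ball is the projection of a round disc of fixed radius, tangent to the real axis at $0$ from below. It follows that
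\begin{equation}\label{eq:horizontal}
|\im v(0)|\le|v(0)|/10 .
\end{equation}

Put $a=r/10$. Choose $y'$ within $s$ of the point $\zeta=-a\sqrt{-1}$ so that $y'$ and $f^q(y')$ lie on opposite sides of the imaginary axis. Perturb it so that none of the points
$$u_k=f^k(y'),\qquad0\le k<p,$$
lies on $\alpha_{h+1}$. Reading indices modulo $p$, we have $\rho(f^q(u_k),u_{k+q})\le2\nu$ and $\rho(u_k,f^q(u_k))\le2s$. Join $u_k$ to $u_{k+q}$ by a shortest geodesic, of length at most $3s$. These $p$ oriented edges form a $1$-cycle $\Gamma$, which lies within $2a$ of the trajectory of $y$. Let
$$N=\bigcup_{k=0}^{p-1}\overline{D(u_k,a/10)}.$$
By path lifting, the $k$-th of these balls lies in $f^k(D(y',a/5))$. So $f^{p-k}$ maps it into $D(y',a/4)\subset D(x_h,1)$. Thus $N$ is swept into $D(x_h,1)$, and $y\notin N$ by (R).

By (R), the cycle $\Gamma$ avoids $D(x_{h'},1-2a)$ for all $h'\le h$. So it can meet $\alpha_{h+1}$ only on the last geodesic, within $2a$ of $y$. By \eqref{eq:v} and \eqref{eq:horizontal}, all edges which meet that part cross it in the same direction, and the edge from $u_0$ does cross it. Hence the intersection number of $\Gamma$ with $\alpha_{h+1}$ is not zero. The finite graph underlying $\Gamma$ therefore contains a Jordan curve $\gamma$ which separates $x_0$ from $y$.

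We check (a) and (b). A point $z$ of the edge from $u_k$ equals $f^k(z')$ for some $z'\in D(y',6s)$. Hence $\rho(z,f^q(z))\le2s$, and $\rho(f^m(z),f^{k+m}(y))<1$ for $m\le q$, since $k+m<2p$. This gives (b). The map $f^p$ is injective on $D(y,r)$, so $f^k$ is too. Thus $f^k(D(y,r))$ is a simply connected subset of $\Omega$ containing $D(f^k(y),r/2)$, and $\ell(z)\ge r/2$. The short geodesic from $z$ to $f^q(z)$ is therefore unique, depends continuously on $z$ and lies in $N$. This gives (a).

Finally, suppose that $x_0\in Z$. Then $D(x_0,1/2)\subset Z$. By (b) and (H1), the first $q_i$ iterates map this ball into a fixed bounded set. Since $x_0\in J$ and $q_i\to\infty$, this is impossible for large $i$. Hence $y\in Z$.
\end{proof}

\section{Trajectories leaving an invariant set}\label{sec:exit}

The set $E$ and Definition~\ref{def:exit} make sense for every nonempty compact invariant set $B$.

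\begin{thm}\label{thm:exit}
Let $A\subset J$ be compact, and let $B\subset J$ be a compact invariant set satisfying (NS). If the trajectory of $b\in B$ avoids $\overline E$, then every exit sequence from $b$ along $A$ is expanding.
\end{thm}
\begin{proof}
If $B$ has fewer than three points, choose a repelling cycle of period at least three. Stop the segments when they first leave a small neighborhood of $B$, and then add the cycle to $B$. This can only decrease $E$ and $A\setminus B$. So we may work in the setting of Section~\ref{sec:curves}.

Suppose that the expansion property fails for some $\eps$. Take $q,N,\gamma,Z,m_j$ from Proposition~\ref{prop:curve} for a small $\beta$, pass to the subsequence in (c), and put $F=f^q$ and $b'=\lim z^j_{m_j}\in B$. By (b) and (H1), $F$ has no pole in $\overline Z$. By (a) and the argument principle,
\begin{equation}\label{eq:trap}
F(Z)\subset Z\cup N,\quad\text{and each point of $Z\setminus N$ has exactly one $F$-preimage in $Z$.}
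\end{equation}
The point $z^j_{m_j}$ is at a definite distance from all earlier points of its segment. By Lemma~\ref{lem:entry} there is a disc $D_0$ about $b'$ whose pullbacks along $z^j_0,\dots,z^j_{m_j}$ have diameter at most $\eps$ for large $j$. By Lemma~\ref{lem:shrink} we may also assume that the pullbacks containing $z^j_0$ have diameters tending to zero along any subsequence with $m_j\to\infty$.

The points $w^j_k=z^j_{m_j+kq}$, where $0\le kq\le n_j-m_j$, form an exit sequence from $b'$ for $F$. The set $E$ is the same for $F$ as for $f$.

Suppose that this sequence is expanding, and apply Definition~\ref{def:exit} with a number much smaller than $\eps$. The resulting sets $W_j$ shrink to $b'$, so they lie in $D_0$ for large $j$. Their further pullbacks to time $0$ have diameter at most $\eps$. Those containing $z_0^j$ shrink to $b$, both along a subsequence with $m_j\to\infty$ and along one with $m_j$ constant. So the original sequence has the expansion property for $\eps$, a contradiction.

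Hence Proposition~\ref{prop:curve} applies to $F$, with an arbitrarily small $\beta'$. Denote the resulting objects by $q',N',\gamma',Z',m'_j$. We will show that $b'\in\overline E$.

By (H1), for small $\beta'$ the set $N$ is disjoint from $\Omega_{\beta'}$ and from the sets
$$\hull F^k(\gamma')\supset F^k(\overline{Z'}),\qquad0\le k\le q',$$
and these sets contain no poles of $F$. By \eqref{eq:trap}, $w^j_k\in Z\setminus N$ for $k\le m'_j$. The connected set $Z'$ thus meets $Z$ and misses $\gamma$, so $Z'\subset Z$. Using \eqref{eq:trap} again, $F^k(Z')\subset Z\setminus N$ for $k\le q'$.

The argument principle for $\gamma'$ gives a point $y\in Z'$ with $F^{q'}(y)=w^j_{m'_j}$. The uniqueness in \eqref{eq:trap} shows that
$$F^{q'-k}(y)=w^j_{m'_j-k}\qquad\text{for }0\le k\le\min\{q',m'_j\}.$$
Since $m'_j$ is the time of the first visit to $Z'$, we get $m'_j<q'$ and $w^j_0\in F^{q'-m'_j}(Z')$. Letting $j\to\infty$, we find $k\le q'$ with $b'\in\hull F^k(\gamma')$.

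By (H2) we can fix a point of $\Omega_\infty$ as close to $b'$ as we wish. For small $\beta'$ it lies outside this hull. The straight line segment joining it to $b'$ then meets $F^k(\gamma')$, and so passes within $\beta'$ of $E$. This proves that $b'\in\overline E$.

By hypothesis $b'$ is therefore not on the trajectory of $b$, so $m_j\to\infty$. Also $D_0$ meets $E\subset A\setminus B$. Thus $D_0$ and the times $m_j$ give the expansion property for $\eps$, a contradiction.
\end{proof}

\section{Relation of $\alpha$-limit sets to $\omega$-limit sets and periodic orbits}\label{sec:limit}

In the next two propositions $A\subset J$ is a weakly transitive set satisfying (NS), and $U$ is an open neighborhood of $A$. For an open set $V\subset U$ put
$$V^U=\{f^n(z): z\in V,\ n\ge1,\ f^k(z)\in U\text{ for }0\le k\le n\}.$$
This set is open, because $f$ is an open map, and $(V^U)^U\subset V^U$.

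Say that a disc $D$ meeting $A$ is \emph{attached} to $b\in A$ if every neighborhood of $b$ contains a component $W$ of some $f^{-k}(D)$, $k\ge1$, with $f^i(W)\subset U$ for $0\le i\le k$. Smaller discs meeting $A$ are then attached to $b$ as well, and $b\in V^U$ implies $D\subset V^U$.

Let $B\subsetneq A$ be compact and invariant. Then $B$ satisfies (NS), and weak transitivity provides an exit sequence along $A$ from each $b\in B$. So Theorem~\ref{thm:exit} gives:
\begin{itemize}
\item[($*$)] if the trajectory of $b\in B$ avoids $\overline E$, then some disc meeting $A\setminus B$ is attached to $b$.
\end{itemize}
Note that $\overline E$ is invariant and is disjoint from the interior of $B$ relative to $A$.

\begin{prop}\label{prop:connect}
If an open set $V\subset U$ meets $A$, then $V^U\cap A$ is dense in $A$.
\end{prop}
\begin{proof}
The set $V^U\cap A$ is nonempty, invariant and relatively open. Let $B$ be its closure, and suppose $B\ne A$. The trajectory of any $b\in V^U\cap A$ stays in the relative interior of $B$. By ($*$), $V^U$ contains a disc meeting $A\setminus B$, contrary to the definition of $B$.
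\end{proof}

\begin{prop}\label{prop:hub}
If $A$ is not transitive, then there are a disc $D$ and a nonempty relatively open set $H\subset A$ such that $D$ is attached to all points of a dense subset of $H$. Moreover, $D\subset V^U$ for every open set $V\subset U$ meeting $A$.
\end{prop}
\begin{proof}
We first find a nonempty relatively open $H_0\subset A$ such that ($*$) applies to a residual set of points $b\in H_0$.

Suppose that some nonempty relatively open $H_0$ satisfies $f^n(H_0)\cap H_0=\emptyset$ for all $n\ge1$. Put
$$B=\{x\in A:f^n(x)\notin H_0\text{ for all }n\ge1\}.$$
This is a compact invariant set containing $H_0$, and $B\ne A$ because $f(A)=A$. Every point of $A\setminus B$ is eventually mapped into $H_0$, so $E=\emptyset$.

If there is no such set, then recurrent points are residual in $A$. Since $A$ is not transitive, there is a nonempty relatively open $H_0$ such that the closure $B$ of $\bigcup_{n\ge1}f^n(H_0)$ is not $A$. By recurrence $H_0\subset B$. A recurrent point $b\in H_0$ returns to $H_0$ infinitely often, so its trajectory avoids the invariant set $\overline E$.

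The attached discs can be taken from a countable base. By Baire's theorem one disc $D$ serves a dense subset of some nonempty relatively open $H\subset H_0$. By Proposition~\ref{prop:connect}, $V^U$ contains a point of this subset, and hence contains $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Lemma~\ref{lem:basic}, each of (1), (2) and (4) implies (3), and a transitive set satisfies all four conditions. So let $A$ be weakly transitive and not transitive. Then $A\subset J$, and $A$ satisfies (NS). Take a sequence $\{a_m\}$ in $A$ which has every point of $A$ as a subsequential limit. Let $V_m$ be the disc of radius $1/m$ about $a_m$, and let $U_m$ be the $1/m$-neighborhood of $A$.

\emph{$A$ is an $\omega$-limit set.} We construct discs $O_1\Supset O_2\Supset\cdots$ and times $n_1<n_2<\cdots$ such that $f^{n_m}(O_m)$ meets $A$ and lies in $V_m$, and
$$f^k(O_{m+1})\subset U_m\qquad(n_m\le k\le n_{m+1}).$$
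Start with $O_1=V_1$ and $n_1=0$. By Proposition~\ref{prop:connect}, some point of the open set $f^{n_m}(O_m)$ travels within $U_m$ to $V_{m+1}\cap A$. Let $O_{m+1}$ be a small disc about an $f^{n_m}$-preimage of this point in $O_m$. Any $x\in\bigcap_mO_m$ satisfies $\omega(x)=A$.

\emph{$A$ is an $\alpha$-limit set.} Let $D_m$ be the disc given by Proposition~\ref{prop:hub} for $U_m$. The open set $V=V_m\cap(D_{m+1})^{U_m}$ meets $A$ by Proposition~\ref{prop:connect}, so $D_m\subset V^{U_m}$. Thus from every point of $D_m$ one can go backward within $U_m$, first to $V_m$ and then to $D_{m+1}$. Concatenating these pieces gives a backward branch with $\alpha$-limit set $A$, starting at any point of $D_1$. Since $D_1$ meets $J$, every non-exceptional point has an iterated preimage in $D_1$.

\emph{$A$ is a limit of periodic orbits.} Fix $U$ and finitely many discs in $U$ which meet $A$. Take $D$ and $H$ from Proposition~\ref{prop:hub}. Repeated use of Proposition~\ref{prop:connect}, as above, gives a disc $O\Subset D$ and a time $n$ with three properties: the sets $O,f(O),\dots,f^n(O)$ lie in $U$, each of the given discs contains one of them, and $f^n(O)$ meets $H$.

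So $D$ is attached to $f^n(z)$ for some $z\in O$. A small neighborhood of $z$ is mapped properly by $f^n$ onto a neighborhood of $f^n(z)$. Hence $O$ contains a component $W$ of some $f^{-n-k}(D)$ whose first $n+k$ images lie in $U$. The proper map $f^{n+k}\colon W\to D$ has a fixed point by Rouch\'e's theorem, because $W\Subset D$. The orbit of this point lies in $U$ and meets all the given discs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a polynomial every compact subset of $J$ satisfies (NS), with $w=\infty$. So Theorem~\ref{thm:rational} applies to all nonempty compact sets. Compactness of the family follows from Lemma~\ref{lem:basic}(1).
\end{proof}

The following examples show the limits of Theorem~\ref{thm:main}.

\begin{exmp}
Both alternatives in (4) are needed. An invariant circle in a Siegel disc is transitive, but is not a limit of periodic orbits. For $f(z)=z^2$ the set $\{\exp(2\pi i2^{-n}):n\ge0\}$ is the limit of the periodic orbits of the points $\exp(2\pi i/(2^n-1))$, but is not transitive. Also, (3) cannot be weakened to internal chain transitivity, as a closed invariant annulus in a Siegel disc shows.
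\end{exmp}

\begin{exmp}
The starting point cannot always be prescribed for a transitive set. If $\xi$ is a Cremer fixed point, then by a theorem of P\'erez-Marco \cite{PM1} the only backward branch with $\alpha$-limit set $\{\xi\}$ is the constant one.
\end{exmp}

Condition (NS) was not used in Sections~\ref{sec:branches} and~\ref{sec:neutral}. Its role is to ensure that an almost invariant curve bounds a domain on which the return map is injective, as in \eqref{eq:trap}. For a general rational map such a curve may instead behave like an invariant curve of a Herman ring.

\begin{que}
Does Theorem~\ref{thm:main} hold for every rational map of degree at least two?
\end{que}

\end{document}
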